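\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\uin}{u_{\mathrm{in}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\jx}{\langle\xi\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\adj}{adj}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[A Lagrangian proof of local analyticity]{A Lagrangian proof of the local analyticity for the Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

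\begin{abstract}
We give a short proof of the theorem of Kukavica, Lombardo, and Sammartino on the Euler equations in a half-space, with data that are diamond-analytic near the boundary and Sobolev elsewhere. We obtain the particle displacement from an ordinary differential equation in a fixed Banach space, and we recover the Eulerian velocity by summing Lagrange's inversion series. The proof needs no regularization, no Cauchy-Kowalevskaya scheme, and no higher-order energy estimates. It covers every angle less than $\pi/2$ and every space dimension.
\end{abstract}

\maketitle

\noindent\emph{Keywords}: Euler equations, analyticity, Lagrangian coordinates

\noindent\emph{Mathematics Subject Classification}: 35Q31, 35A20, 76B03

\section{Introduction}

In this paper, we give a new proof of a theorem of Kukavica, Lombardo, and Sammartino~\cite{KLS} on the Euler equations in a half-space. The initial velocity is analytic in a layer next to the boundary and has finitely many derivatives elsewhere. In the normal variable, its domain of analyticity is a complex diamond with a vertex on the boundary and an arbitrary half-angle $\theta<\pi/2$. The theorem states that the solution keeps this regularity for a short time, with $\theta$ decreasing linearly.

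Analytic solutions of the Euler equations were constructed in the 1970s by Baouendi and Goulaouic~\cite{BG} and by Bardos and Benachour~\cite{BB}. Lower bounds on the radius of analyticity in a half-space are due to Kukavica and Vicol~\cite{KV}. Alinhac and M\'etivier~\cite{AM} showed that local analyticity propagates in the interior, and Le~Bail~\cite{LB} treated data that are uniformly analytic up to the boundary.

Domains of analyticity that close up at the boundary arise in the inviscid limit; see Sammartino and Caflisch~\cite{SC}. For data analytic only near the boundary, this limit was studied in~\cite{KVW,KNVW}, and the Euler solutions obtained in that way are analytic in a wedge of small angle. The restriction on the angle was removed in~\cite{KLS}. More recently, Ingimarson, Kukavica, and Sammartino~\cite{IKS} proved that conormal analyticity persists as long as the solution stays in $H^r$, where $r\geq4$. Their data are analytic in the whole open half-space, so their result does not contain that of~\cite{KLS}.

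The argument in~\cite{KLS}, which to our knowledge is the only proof of the theorem, is Eulerian. The transport term loses a derivative, which is recovered by a Cauchy estimate near the boundary and by an energy estimate away from it. To combine the two, the authors linearize, mollify with a special kernel, solve in an auxiliary space of globally analytic functions, and remove the mollification. They then run an implicit iteration in the time-weighted norms of Asano~\cite{As}, coupled with Sobolev estimates that contain boundary terms on an interior line.

Our proof has two steps, and the first involves no loss of derivatives. We write the flow map as $X=\id+\eta$. Weber's formula and the incompressibility condition determine $\partial_t\eta$ from $\eta$ through a div-curl system. This is an ordinary differential equation in a space of analytic-Sobolev functions on a \emph{fixed} diamond, and Picard's theorem solves it. In the second step, we return to the Eulerian variables by the formula
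\begin{equation}\label{lagrange}
 f\circ X^{-1}=\sum_{\alpha}\frac{(-1)^{|\alpha|}}{\alpha!}\,\partial^\alpha(\eta^\alpha f),
\end{equation}
which holds because $X$ preserves volume. The displacement is of size $t$ and its normal component vanishes on the boundary. Hence, by the Cauchy estimate, the series converges geometrically once the diamond is reduced by a multiple of~$t$. Apart from textbook facts, we use only three estimates, all proved in Section~\ref{sec:proofs}. In particular, we do not assume the existence of a Sobolev solution.

Several of the ideas come from earlier work. The treatment of the Euler equations as an ordinary differential equation for the flow goes back to Ebin and Marsden~\cite{EM} and Bourguignon and Brezis~\cite{BoB}. Constantin~\cite{C} based a local existence theory on Weber's formula. The Lagrangian div-curl system was used to prove analyticity in time by Frisch and Zheligovsky~\cite{FZ} and, with a boundary, by Besse and Frisch~\cite{BF}. The closest predecessor of our first step is the theorem of Constantin, Kukavica, and Vicol~\cite{CKV} that, in $\R^d$ or $\mathbb T^d$, the Lagrangian radius of analyticity is preserved for a short time; see also~\cite{CK}. The identity~\eqref{lagrange} is classical: it is the Abhyankar-Gurjar form of Lagrange inversion, for which see~\cite{BCW} and \cite[Section~2]{Z}. The use of the vanishing normal component to offset the degenerate Cauchy estimate is as in~\cite{SC}. Finally, our div-curl estimate takes the place of the projection estimate of~\cite{KLS} and relies on the same feature of their norm, namely that the tangential radius has slope less than one.

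\section{The set up and the main result}

Let $d\geq2$ and $\HH=\{(x,y):x\in\R^{d-1},\ y>0\}$. We write vectors as $w=(w',w_d)$ and set $\partial_d=\partial_y$. The Euler equations in $\HH$ read
\begin{align}
 &\partial_tu+u\cdot\nabla u+\nabla p=0,\label{E1}\\
 &\dv u=0,\qquad u_d|_{y=0}=0,\label{E2}\\
 &u|_{t=0}=\uin.\label{E3}
\end{align}
Let $\PP$ be the orthogonal projection in $L^2(\HH)$ onto the fields satisfying~\eqref{E2}. By the Helmholtz decomposition, $\QQ=I-\PP$ is the projection onto the gradients that belong to $L^2(\HH)$. As in~\cite{KLS}, we require $\nabla p\in L^2$, so that \eqref{E1} means $\partial_tu+\PP(u\cdot\nabla u)=0$. The spaces in the next statement are defined in Section~\ref{sec:spaces}.

\begin{theorem}\label{main}
Let $0<\theta<\pi/2$, and let $m>d/2+1$ be an integer. There is a constant $C_0=C_0(d,m,\theta)$ with the following property. Assume that $\uin\in H^m_{\theta,\D}\cap H^m_a$ satisfies~\eqref{E2} and $\tn{\uin}_{m,\theta}\leq M$, where $M>0$, and set $\beta=C_0M$. Then \eqref{E1}--\eqref{E3} has a solution on $[0,\theta/\beta)$ such that
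\[
 u\in C\bigl([0,T];H^m_{\theta-\beta T,\D}\cap H^m_a\bigr)
 \quad\text{and}\quad
 \sup_{0\leq t\leq T}\tn{u(t)}_{m,\theta-\beta T}\leq C_0M
\]
for all $0<T<\theta/\beta$. The solution is unique in the larger class $L^\infty(0,T;H^m(\HH))$.
\end{theorem}

For $d=2$ and $d=3$, the condition on $m$ is $m\geq3$. Thus Theorem~\ref{main} contains \cite[Theorem~2.1]{KLS}, which asserts the existence of $\beta>0$ and of a unique solution with $u(t)\in H^m_{\theta-\beta t,\D}\cap H^m_a$ for $0\leq t<\theta/2\beta$.

From now on, $d$, $m$, and $\theta$ are fixed, and the positive constants $C$ and $c$ depend only on them. In particular, they do not depend on the parameter $\sigma\in(0,\theta]$ used below.

\section{Function spaces}\label{sec:spaces}

\subsection{The diamond norm}
We recall the spaces of~\cite{KLS}. For $0\leq\tau\leq\theta$, let $\Gamma(\tau)$ be the polygonal path with successive vertices $0$, $1+i\tan\tau$, and $1+\tau$. The diamond $D_\sigma$ is the open convex set bounded by $\Gamma(\sigma)$ and its complex conjugate. With $\hat f(\xi,y)$ denoting the Fourier transform in $x$, put
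\[
 \rho_\sigma(y)=\tfrac12\min\bigl\{\sigma,(1+\sigma-\Re y)_+\bigr\},
 \qquad
 N_\sigma f(y)=\bigl\|e^{\rho_\sigma(y)|\xi|}\hat f(\xi,y)\bigr\|_{L^2_\xi}.
\]
The space $H^k_{\sigma,\D}$ consists of the real functions on the strip $S_\sigma=\R^{d-1}\times(0,1+\sigma)$ such that $\hat f(\xi,\cdot)$ extends holomorphically to $D_\sigma$ for a.e.~$\xi$, and
\begin{equation}\label{Dnorm}
 |f|^\D_{k,\sigma}=\sum_{|\alpha|\leq k}\ \sup_{0\leq\tau<\sigma}
 \biggl(\int_{\Gamma(\tau)}\bigl(N_\sigma\partial^\alpha f(y)\bigr)^2\,|dy|\biggr)^{1/2}<\infty .
\end{equation}
By Fatou's lemma, the norm does not change if the boundary values on $\Gamma(\sigma)$ are included in the supremum. It is nondecreasing in~$\sigma$. Since $f$ is real, we have $N_\sigma f(\bar y)=N_\sigma f(y)$.

\subsection{The combined norm}
As in~\cite{KLS}, let $a=1/2$ and $H^m_a=H^m(\{y>a\})$. For a function on $\HH$, we write
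\[
 \tn{f}_{m,\sigma}=|f|^\D_{m,\sigma}+\|f\|_{H^m_a}.
\]

\subsection{The extended norm}
For the div-curl system we need paths that reach infinity. Let
\[
 \Lambda(\tau)=\Gamma(\tau)\cup[1+\tau,\infty),
\]
and define $|f|^\E_{k,\sigma}$ by~\eqref{Dnorm} with $\Lambda(\tau)$ in place of $\Gamma(\tau)$. We denote by $H^k_{\sigma,\E}$ the space of $f\in H^k(\HH)\cap H^k_{\sigma,\D}$ for which this norm is finite. Since $\Gamma(0)=[0,1]$ and $\Lambda(0)=[0,\infty)$, we have
\begin{equation}\label{embed}
 \|f\|_{W^{1,\infty}(\HH)}\leq C\|f\|_{H^m(\HH)}\leq C\tn{f}_{m,\sigma}\leq C|f|^\E_{m,\sigma}.
\end{equation}
Each of our paths has length at least one and is a graph over the real axis, with slope bounded in terms of~$\theta$.

\section{The analytic estimates}\label{sec:estimates}

The three lemmas of this section are proved in Section~\ref{sec:proofs}.

\begin{lemma}[Cauchy estimate]\label{L:cauchy}
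Let $0<\sigma'<\sigma\leq\theta$, $\delta=\sigma-\sigma'$, and $f\in H^0_{\sigma,\D}$. Then
\begin{align}
 N_{\sigma'}f(y)&\leq C(\delta|y|)^{-1/2}|f|^\D_{0,\sigma},
 && y\in D_{\sigma'},\label{point}\\
 |\partial^\alpha(y^{\alpha_d}f)|^\D_{0,\sigma'}&\leq C\,\alpha!\,(C/\delta)^{|\alpha|}|f|^\D_{0,\sigma},
 &&\alpha\in\mathbb N_0^d.\label{cauchy}
\end{align}
Also, for a.e.~$\xi$, we have $\hat f(\xi,y)=O(|y|^{-1/2})$ in $D_{\sigma'}$.
\end{lemma}

By~\eqref{point}, the map $y\mapsto f(\cdot,y)$ is holomorphic with values in $L^2$, and convergence in norm implies locally uniform convergence of these maps. With Fatou's lemma, this shows that all our spaces are complete. By~\eqref{point} and Fourier inversion, every $f\in H^0_{\sigma,\D}$ is real analytic in $S_\sigma$, and evaluation at a point of $S_\sigma$ is a bounded functional. We also obtain a converse to the last inequality in~\eqref{embed}, namely
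\begin{equation}\label{DtoE}
 |f|^\E_{m,\sigma'}\leq C\delta^{-1/2}\tn{f}_{m,\sigma}.
\end{equation}
Indeed, on $[1+\tau,1+\sigma')$ we apply~\eqref{point} to the derivatives of $f$, and on $[1+\sigma',\infty)$ we have $\rho_{\sigma'}=0$ and use the $H^m_a$ norm.

\begin{lemma}[Product estimate]\label{L:product}
For $0\leq k\leq m-1$, both the $\D$-norms and the $\E$-norms satisfy
\begin{equation}\label{product}
 |fg|_{k,\sigma}\leq C|f|_{m-1,\sigma}|g|_{k,\sigma}.
\end{equation}
If $f\in H^m_{\sigma,\D}$ vanishes at $y=0$, then also
\begin{equation}\label{hardy}
 |y^{-1}fg|^\D_{0,\sigma}\leq C|f|^\D_{m,\sigma}|g|^\D_{0,\sigma}.
\end{equation}
\end{lemma}

In the next statement, $\curl w$ is the matrix with entries $\partial_jw_l-\partial_lw_j$.

\begin{lemma}[Div-curl estimate]\label{L:divcurl}
Assume that $w\in L^2(\HH)$ satisfies $\dv w,\curl w\in H^{m-1}_{\sigma,\E}$ and has normal trace $w_d|_{y=0}=0$. Then $w\in H^m_{\sigma,\E}$, and
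\[
 |w|^\E_{m,\sigma}\leq C\bigl(\|w\|_{L^2}+|\dv w|^\E_{m-1,\sigma}+|\curl w|^\E_{m-1,\sigma}\bigr).
\]
\end{lemma}

\section{The Lagrangian problem}

Let $V_\sigma$ be the Banach space of vector fields $\eta\in H^m_{\sigma,\E}$ with $\eta_d|_{y=0}=0$. For $\eta\in V_\sigma$, set
\[
 X=\id+\eta,\qquad F=I+\nabla\eta,\qquad A=\adj F,
\]
where $(\nabla\eta)_{ij}=\partial_j\eta_i$ and $AF=(\det F)I$.

If $\|\nabla\eta\|_{L^\infty}<1$ in the operator norm, then $X$ is a bi-Lipschitz $C^1$ diffeomorphism of $\overline\HH$ preserving the boundary. To see this, extend $\eta'$ evenly and $\eta_d$ oddly in~$y$. The extension is a contraction of $\R^d$, so $X$ is a bi-Lipschitz bijection of $\R^d$. Moreover, $y+\eta_d$ has the same sign as~$y$.

We look for $\eta(t)$ such that $\eta(0)=0$ and $v=\partial_t\eta$ satisfies
\begin{equation}\label{weber}
 \PP(F^Tv)=\uin,\qquad \QQ(Av)=0.
\end{equation}
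The first equation is Weber's formula, and the second expresses incompressibility. Since $\PP\uin=\uin$, the pair is equivalent to its sum, which is
\begin{equation}\label{ode}
 v+B(\eta)v=\uin,
 \qquad\text{where}\quad
 B(\eta)v=\PP\bigl((\nabla\eta)^Tv\bigr)+\QQ\bigl((A-I)v\bigr).
\end{equation}

\begin{proposition}\label{P:lag}
There is $c_1=c_1(d,m,\theta)>0$ such that the following holds. Let $\uin\in V_\sigma$ be divergence-free, with $|\uin|^\E_{m,\sigma}\leq K$, and let $KT\leq c_1$. Then \eqref{ode} has a solution $\eta\in C^2([0,T];V_\sigma)$ with $\eta(0)=0$, and
\begin{equation}\label{increment}
 |v(t)-\uin|^\E_{m,\sigma}\leq CK^2t.
\end{equation}
Each $X(t)$ is a volume-preserving bi-Lipschitz $C^1$ diffeomorphism of $\overline\HH$, and $u=v\circ X^{-1}$ solves \eqref{E1}--\eqref{E3}.
\end{proposition}

\begin{proof}
We first show that $B(\eta)$ maps $V_\sigma$ to itself, with
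\begin{equation}\label{Bbound}
 |B(\eta)v|^\E_{m,\sigma}\leq C|\eta|^\E_{m,\sigma}|v|^\E_{m,\sigma}
 \qquad\text{if }|\eta|^\E_{m,\sigma}\leq1.
\end{equation}
The field $\PP((\nabla\eta)^Tv)$ has zero divergence and zero normal trace. Its curl is that of $(\nabla\eta)^Tv$, whose entries are
\begin{equation}\label{curlid}
 \partial_j(\partial_l\eta\cdot v)-\partial_l(\partial_j\eta\cdot v)
 =\partial_l\eta\cdot\partial_jv-\partial_j\eta\cdot\partial_lv.
\end{equation}
The field $\QQ((A-I)v)$ has zero curl, and it has the same divergence and normal trace as $(A-I)v$. By the Piola identity $\sum_j\partial_jA_{ji}=0$, the divergence is
\begin{equation}\label{divid}
 \dv\bigl((A-I)v\bigr)=\sum_{i,j}(A-I)_{ji}\,\partial_jv_i.
\end{equation}
On the boundary, we have $F_{dj}=0$ for $j<d$, and hence $A_{dj}=0$ for $j<d$. Since $v_d=0$ there, the normal trace vanishes.

The right sides of \eqref{curlid} and \eqref{divid} contain only first derivatives, and the entries of $A-I$ are polynomials in $\nabla\eta$ without constant terms. By~\eqref{product}, both right sides are bounded in $H^{m-1}_{\sigma,\E}$ by $C|\eta|^\E_{m,\sigma}|v|^\E_{m,\sigma}$. The two projected fields obey the same bound in $L^2$, by~\eqref{embed}. Thus Lemma~\ref{L:divcurl} gives~\eqref{Bbound}.

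The operator $B(\eta)$ is a polynomial in $\eta$ that is bounded on the unit ball, so it depends smoothly on~$\eta$. By the Neumann series, on a ball $|\eta|^\E_{m,\sigma}\leq c$ the right side of
\[
 \partial_t\eta=(I+B(\eta))^{-1}\uin
\]
is smooth, Lipschitz, and bounded by~$2K$. For $c_1$ small, Picard's theorem gives a smooth solution on $[0,T]$ with $|\eta(t)|^\E_{m,\sigma}\leq2Kt$ and $\|\nabla\eta\|_{L^\infty}\leq1/2$. Since $v-\uin=-B(\eta)v$, the bound \eqref{increment} follows from~\eqref{Bbound}.

It remains to check the Euler equations. The field $u$ is $C^1$ in space and time, is tangent to the boundary, and equals $\uin$ at $t=0$. By the Piola identity and~\eqref{weber},
\[
 \partial_t\det F=\sum_{i,j}A_{ji}\partial_jv_i=\dv(Av)=0.
\]
Therefore $\det F=1$, $A=F^{-1}$, and $(\dv u)\circ X=\sum_{i,j}A_{ji}\partial_jv_i=0$. Differentiating Weber's formula in time, we get
\[
 \PP\bigl(F^T\partial_tv+\tfrac12\nabla|v|^2\bigr)=0,
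\]
so that $F^T\partial_tv=-\nabla q$ for some function~$q$. With $p=q\circ X^{-1}$, this reads
\[
 (\partial_tu+u\cdot\nabla u)\circ X=\partial_tv=-(\nabla p)\circ X.
\]
Thus \eqref{E1} holds with $\nabla p\in L^2$.
\end{proof}

\section{Euler equations}

\subsection{Composition with the inverse flow}
The next proposition carries analyticity from the Lagrangian to the Eulerian variables.

\begin{proposition}\label{P:inv}
There is $c_2=c_2(d,m,\theta)>0$ such that the following holds. Let $0<\sigma'<\sigma\leq\theta$ and $\delta=\sigma-\sigma'$. Assume that $\eta\in V_\sigma$ satisfies $\det F=1$ and $\tn{\eta}_{m,\sigma}\leq c_2\delta$. For $f\in H^0_{\sigma,\D}$, set
\[
 f_n=(-1)^n\sum_{|\alpha|=n}\frac{1}{\alpha!}\,\partial^\alpha(\eta^\alpha f).
\]
Then
\begin{equation}\label{series}
 |f_n|^\D_{0,\sigma'}\leq C2^{-n}|f|^\D_{0,\sigma}
 \qquad\text{and}\qquad
 f\circ X^{-1}=\sum_{n=0}^\infty f_n\quad\text{in }S_{\sigma'}.
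\end{equation}
In particular, $f\circ X^{-1}\in H^0_{\sigma',\D}$, with norm at most $C|f|^\D_{0,\sigma}$.
\end{proposition}

\begin{proof}
Write $\eta^\alpha=y^{\alpha_d}\tilde\eta^\alpha$, where $\tilde\eta=(\eta',\eta_d/y)$. Applying Lemma~\ref{L:product} once for each factor, we obtain
\[
 |\tilde\eta^\alpha f|^\D_{0,\sigma}\leq(Cc_2\delta)^{|\alpha|}|f|^\D_{0,\sigma}.
\]
There are at most $d^n$ multi-indices of length~$n$. Hence \eqref{cauchy} gives the bound in~\eqref{series} if $c_2$ is small.

To identify the sum, let $X_\lambda=\id+\lambda\eta$ for $-2<\lambda<2$. By~\eqref{embed}, we may assume that $\|\nabla\eta\|_{L^\infty}\leq1/2$ and $\|\eta\|_{L^\infty}\leq\delta/2$. Then $X_\lambda$ is a diffeomorphism of $\HH$, and $X_\lambda^{-1}(S_{\sigma'})\subset S_\sigma$. Since $f$ and $\eta$ are real analytic in $S_\sigma$, the analytic implicit function theorem shows that
\[
 \Psi(\lambda,\cdot)=\frac{f}{\det\nabla X_\lambda}\circ X_\lambda^{-1}
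\]
is real analytic in $(-2,2)\times S_{\sigma'}$. For $\varphi\in C_c^\infty(S_{\sigma'})$, a change of variables gives
\[
 \int\Psi(\lambda,\cdot)\,\varphi=\int f\;\varphi\circ(\id+\lambda\eta).
\]
Differentiating $n$ times at $\lambda=0$ and integrating by parts, we find $\partial_\lambda^n\Psi(0,\cdot)=n!\,f_n$.

Now fix a point of $S_{\sigma'}$. Evaluation at this point is bounded on $H^0_{\sigma',\D}$, so the Taylor series $\sum_n\lambda^nf_n$ of $\Psi$ converges there for $|\lambda|<2$. By the identity theorem, it equals $\Psi$ for all $\lambda\in(-2,2)$. Taking $\lambda=1$ completes the proof.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{main}}
If $u$ and $\tilde u$ are two solutions in $L^\infty(0,T;H^m(\HH))$, then $w=u-\tilde u$ satisfies
\[
 \frac{d}{dt}\|w\|_{L^2}^2=-2\int_\HH(w\cdot\nabla u)\cdot w\leq2\|\nabla u\|_{L^\infty}\|w\|_{L^2}^2,
\]
and Gronwall's lemma gives uniqueness. It is therefore enough to construct a solution with the stated properties on each interval $[0,T]$, where $T<\theta/\beta$. Fix such a $T$, and put
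\[
 \delta=\beta T/2,\qquad\sigma=\theta-\delta,\qquad\sigma'=\theta-2\delta=\theta-\beta T.
\]
Note that $\delta<1$ and $MT=2\delta/C_0$.

By~\eqref{DtoE}, we have $\uin\in V_\sigma$, with norm at most $K=CM\delta^{-1/2}$. The factor $\delta^{-1/2}$ is harmless, because
\[
 KT\leq C/C_0\qquad\text{and}\qquad K^2T\leq CM/C_0.
\]
For $C_0$ large, depending only on $d$, $m$, and $\theta$, Proposition~\ref{P:lag} thus provides a solution $u=v\circ X^{-1}$ on $[0,T]$. By \eqref{increment} and~\eqref{embed}, it satisfies
\[
 \tn{v(t)}_{m,\sigma}\leq M+CK^2T\leq2M,
 \qquad
 \tn{\eta(t)}_{m,\sigma}\leq2MT=\frac{4\delta}{C_0}\leq c_2\delta.
\]

Let $\mathcal D_i=\sum_jA_{ji}\partial_j$. By~\eqref{product}, the operator $\mathcal D_i$ maps $H^k_{\sigma,\D}$ to $H^{k-1}_{\sigma,\D}$ for $1\leq k\leq m$, has norm at most $C$, and depends continuously on~$t$. By the usual Sobolev product estimate, the same is true from $H^k(\HH)$ to $H^{k-1}(\HH)$. Hence, for $|\mu|\leq m$, the function $\mathcal D^\mu v$ is continuous in time with values in $H^0_{\sigma,\D}\cap L^2(\HH)$, with norm at most~$CM$. The chain rule gives
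\[
 \partial^\mu u=(\mathcal D^\mu v)\circ X^{-1}.
\]
Using Proposition~\ref{P:inv} and the preservation of volume, we conclude that
\[
 |\partial^\mu u(t)|^\D_{0,\sigma'}+\|\partial^\mu u(t)\|_{L^2(\HH)}\leq CM,
 \qquad|\mu|\leq m,\quad0\leq t\leq T.
\]
Here $C$ does not depend on $C_0$, so this is the required bound when $C_0$ is large.

Finally, $\partial^\mu u$ is continuous in time with values in $H^0_{\sigma',\D}$, since the series in~\eqref{series} converges uniformly and its terms are continuous. It is also continuous with values in $L^2(\HH)$. Indeed, composition with $X(t)^{-1}$ is an isometry of $L^2$, and it is strongly continuous in $t$ on the dense subspace $C_c(\HH)$. \qed

\section{Proofs of the analytic estimates}\label{sec:proofs}

\subsection{The Cauchy estimate: proof of Lemma~\ref{L:cauchy}}
For $z\in D_\theta$, let $\ell(z)$ be the value of $\tau$ for which $z$ or $\bar z$ lies on $\Gamma(\tau)$. Thus $D_\sigma=\{\ell<\sigma\}$. We have $\ell=|\arg z|$ when $\Re z\leq1$, while
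\[
 \ell-|\Im z|\,\ell\cot\ell=\Re z-1\qquad\text{when }\Re z\geq1.
\]
The function $\tau\cot\tau$ is smooth and decreasing on $[0,\theta]$. By implicit differentiation, $\ell$ is locally Lipschitz and $c\leq|z|\,|\nabla\ell(z)|\leq C$ almost everywhere. Denoting the area element by $d^2z$, we obtain from the coarea formula that
\begin{equation}\label{coarea}
 \int_{\{z\in D_\sigma:\ \ell(z)\in J\}}\bigl(N_\sigma f(z)\bigr)^2\,\frac{d^2z}{|z|}
 \leq C|J|\,\bigl(|f|^\D_{0,\sigma}\bigr)^2
\end{equation}
for every interval~$J$.

For $y\in D_{\sigma'}$, let $U_y$ be the disc with center $y$ and radius $r=c\delta|y|$. If $c$ is small, the bound on $\nabla\ell$ shows that $U_y\subset D_\sigma$, and for $z\in U_y$ we have
\[
 \tfrac12|y|\leq|z|\leq2|y|,\qquad
 |\ell(z)-\ell(y)|<\delta,\qquad
 \rho_\sigma(z)\geq\rho_{\sigma'}(y)+\delta/4.
\]
By the orthogonality of the powers of $z-y$, a holomorphic function $h$ on $U_y$ satisfies
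\begin{equation}\label{bergman}
 \biggl|\frac{h^{(k)}(y)}{k!}\biggr|^2\leq\frac{k+1}{\pi r^{2k+2}}\int_{U_y}|h|^2\,d^2z.
\end{equation}
We apply this with $k=\alpha_d$ and $h(z)=z^k\hat f(\xi,z)$. For the tangential derivatives, we use $|\xi^{\alpha'}|\leq\alpha'!\,(C/\delta)^{|\alpha'|}e^{\delta|\xi|/4}$. After integration in $\xi$, we get
\begin{equation}\label{local}
 \bigl(N_{\sigma'}\partial^\alpha(y^{\alpha_d}f)(y)\bigr)^2
 \leq\frac{C(\alpha!)^2(C/\delta)^{2|\alpha|}}{\delta^2}
 \int_{U_y}\bigl(N_\sigma f(z)\bigr)^2\,\frac{d^2z}{|z|^2}.
\end{equation}
For $\alpha=0$, this and \eqref{coarea} with $|J|=2\delta$ give~\eqref{point}.

To prove~\eqref{cauchy}, integrate \eqref{local} over $y\in\Gamma(\tau)$, where $\tau<\sigma'$. For a given $z$, the set $\{y\in\Gamma(\tau):z\in U_y\}$ has length at most $C\delta|z|$, and it is empty unless $|\ell(z)-\tau|<\delta$. Fubini's theorem and \eqref{coarea} thus each supply a factor of $\delta$, and \eqref{cauchy} follows.

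Lastly, \eqref{coarea} shows that $\int_{D_\sigma}|\hat f(\xi,z)|^2|z|^{-1}\,d^2z<\infty$ for a.e.~$\xi$. For such $\xi$, the inequality \eqref{bergman} with $k=0$ gives $\hat f(\xi,y)=O(|y|^{-1/2})$ in $D_{\sigma'}$. \qed

\subsection{The product estimate: proof of Lemma~\ref{L:product}}
Let $\Gamma$ be one of the paths defining the norm, and write $\jx=(1+|\xi|^2)^{1/2}$. Since $\Gamma$ has length at least one,
\[
 \sup_\Gamma|h|^2\leq C\int_\Gamma\bigl(\jx|h|^2+\jx^{-1}|h'|^2\bigr)\,|dy|,
\]
where $h'$ is the derivative with respect to arc length. Take $h=e^{\rho_\sigma|\xi|}\hat f$, so that $|h'|\leq e^{\rho_\sigma|\xi|}(|\partial_y\hat f|+|\xi||\hat f|)$. Multiplying by $\jx^{2j-1}$ and integrating in $\xi$, we obtain
\begin{equation}\label{trace}
 \sup_{y\in\Gamma}\bigl\|\jx^{j-1/2}e^{\rho_\sigma(y)|\xi|}\hat f(\xi,y)\bigr\|_{L^2_\xi}\leq C|f|_{j,\sigma},
 \qquad j\geq1.
\end{equation}

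Recall the Sobolev inequality $\|\phi\psi\|_{L^2}\leq C\|\phi\|_{H^r}\|\psi\|_{H^s}$ in $\R^{d-1}$, valid for $r,s\geq0$ with $r+s>(d-1)/2$. For fixed $y$, we apply it to the functions with Fourier transforms $e^{\rho_\sigma|\xi|}|\hat f|$ and $e^{\rho_\sigma|\xi|}|\hat g|$. Since the weight is submultiplicative in $\xi$, we get
\begin{equation}\label{slice}
 N_\sigma(fg)(y)\leq C\bigl\|\jx^{j-1/2}e^{\rho_\sigma|\xi|}\hat f\bigr\|_{L^2_\xi}\,
 \bigl\|\jx^{l}e^{\rho_\sigma|\xi|}\hat g\bigr\|_{L^2_\xi}
\end{equation}
for integers $j\geq1$ and $l\geq0$ with $j+l>d/2$. Taking the $L^2(\Gamma)$ norm and using~\eqref{trace} gives
\[
 |fg|_{0,\sigma}\leq C|f|_{j,\sigma}|g|_{l,\sigma}.
\]
By symmetry, this holds for all integers $j,l\geq0$ with $j+l>d/2$. We apply it to each term $\partial^\mu f\,\partial^\nu g$ in the Leibniz rule, where $|\mu|+|\nu|\leq k$, with $j=m-1-|\mu|$ and $l=k-|\nu|$. Then $j+l\geq m-1>d/2$, and \eqref{product} follows.

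Now assume that $f\in H^m_{\sigma,\D}$ vanishes at $y=0$. By Lemma~\ref{L:cauchy}, we have $\partial_y\hat f=O(|y|^{-1/2})$ in each smaller diamond. Hence $\hat f(\xi,\cdot)$ has the same limit, zero, along every ray to the vertex, and
\[
 y^{-1}\hat f(\xi,y)=\int_0^1(\partial_y\hat f)(\xi,sy)\,ds.
\]
For $y\in\Gamma(\tau)$ and $0<s\leq1$, the point $sy$ lies on one of the paths in~\eqref{Dnorm}, and $\rho_\sigma(sy)\geq\rho_\sigma(y)$. Thus \eqref{trace}, applied to $\partial_yf$, yields
\[
 \bigl\|\jx^{m-3/2}e^{\rho_\sigma(y)|\xi|}y^{-1}\hat f(\xi,y)\bigr\|_{L^2_\xi}\leq C|f|^\D_{m,\sigma}.
\]
The estimate \eqref{hardy} now follows from \eqref{slice} with $j=m-1$ and $l=0$. \qed

\subsection{The div-curl estimate: proof of Lemma~\ref{L:divcurl}}
Let $g=(\dv w,\curl w)$, and denote the entries of $\curl w$ by $\omega_{jl}$. For a.e.~$\xi\neq0$, the function $\hat w(\xi,\cdot)\in L^2(0,\infty)$ solves
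\begin{equation}\label{system}
 \partial_y\hat w_j=i\xi_j\hat w_d+\hat\omega_{dj}\quad(j<d),
 \qquad
 \partial_y\hat w_d=-i\xi\cdot\hat w'+\widehat{\dv w}.
\end{equation}
In particular, it belongs to $H^1(0,\infty)$, and $\hat w_d(\xi,0)=0$. The system has constant coefficients in $y$, and its forcing is holomorphic in $D_\sigma$ and $O(|y|^{-1/2})$ in each smaller diamond. By Duhamel's formula, $\hat w(\xi,\cdot)$ extends holomorphically to $D_\sigma$ and is continuous up to the vertex in each smaller diamond. The relations between $\hat w$ and $\hat g$ persist by analytic continuation.

The combinations $\zeta_\pm=\hat w_d\pm i\xi\cdot\hat w'/|\xi|$ satisfy
\[
 \bigl|\partial_y\zeta_\pm\pm|\xi|\zeta_\pm\bigr|\leq C|\hat g|,
 \qquad\zeta_+(0)=-\zeta_-(0).
\]
Fix $\tau<\sigma$, and parameterize $\Lambda(\tau)$ as $y=\gamma(s)$ with $s=\Re y$. Then $\Re\gamma'=1$ and $|\gamma'|\leq C$. Along this path, put
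\[
 W_\pm=e^{\rho_\sigma|\xi|}|\zeta_\pm|,\qquad
 W=e^{\rho_\sigma|\xi|}|\hat w|,\qquad
 G=e^{\rho_\sigma|\xi|}|\hat g|.
\]
Since $|\rho_\sigma'(s)|\leq1/2$, we have
\begin{align*}
 \frac12\frac{d}{ds}\bigl(W_-^2-W_+^2\bigr)
 &\geq(1+\rho_\sigma')|\xi|W_-^2+(1-\rho_\sigma')|\xi|W_+^2-CG(W_-+W_+)\\
 &\geq\frac{|\xi|}{4}\bigl(W_-^2+W_+^2\bigr)-\frac{C}{|\xi|}G^2.
\end{align*}
The function $W_-^2-W_+^2$ vanishes at $s=0$ and at infinity. Integration therefore gives
\[
 |\xi|^2\int_0^\infty\bigl(W_-^2+W_+^2\bigr)\,ds\leq C\int_0^\infty G^2\,ds.
\]
Moreover, the identity $|\xi|^2|\hat w'|^2=|\xi\cdot\hat w'|^2+\sum_{j<l<d}|\hat\omega_{jl}|^2$ shows that $|\xi|W\leq C|\xi|(W_-+W_+)+CG$. Hence
\begin{equation}\label{high}
 |\xi|^2\int_0^\infty W^2\,ds\leq C\int_0^\infty G^2\,ds.
\end{equation}

For $|\xi|\leq1$, the weight is bounded, and we use \eqref{system} directly. Since $\gamma(s)=s$ for $s\geq3$, Gronwall's lemma along the path bounds $W$ on $[0,4]$ by $C\|\hat w(\xi,\cdot)\|_{L^2(3,4)}+C\|G\|_{L^2(0,4)}$. Thus
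\begin{equation}\label{low}
 \int_0^\infty W^2\,ds\leq C\|\hat w(\xi,\cdot)\|_{L^2(0,\infty)}^2+C\int_0^\infty G^2\,ds,
 \qquad|\xi|\leq1.
\end{equation}
We multiply \eqref{high} by $|\xi|^{2m-2}$ and integrate over $|\xi|>1$, and we integrate \eqref{low} over $|\xi|\leq1$. This gives the required bound, uniformly in $\tau$, for $w$ and its tangential derivatives of order at most~$m$. By~\eqref{system}, $\partial_yw$ is a linear combination of $\nabla_xw$ and~$g$. The remaining derivatives are then bounded by induction on the number of normal derivatives. \qed

\section{Conclusions}

In Lagrangian variables, the analytic and the Sobolev parts of the solution come from a single application of Picard's theorem. The linear shrinking of the diamond is what makes the inversion series converge. The assumption $\theta<\pi/2$ serves only to keep the slopes of the paths, and the constants describing their geometry, finite. In particular, the div-curl estimate uses the paths through the conditions $\Re\gamma'=1$ and $|\gamma'|\leq C$, and so the angle $\pi/4$ plays no role.

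\begin{thebibliography}{99}
\small

\bibitem{AM}
S.~Alinhac and G.~M\'etivier.
Propagation de l'analyticit\'e locale pour les solutions de l'\'equation d'Euler.
\emph{Arch. Rational Mech. Anal.}, 92:287--296, 1986.

\bibitem{As}
K.~Asano.
A note on the abstract Cauchy-Kowalewski theorem.
\emph{Proc. Japan Acad. Ser. A}, 64:102--105, 1988.

\bibitem{BG}
M.~S. Baouendi and C.~Goulaouic.
Cauchy problem for analytic pseudo-differential operators.
\emph{Comm. Partial Differential Equations}, 1:135--189, 1976.

\bibitem{BB}
C.~Bardos and S.~Benachour.
Domaine d'analycit\'e des solutions de l'\'equation d'Euler dans un ouvert de $\R^n$.
\emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)}, 4:647--687, 1977.

\bibitem{BCW}
H.~Bass, E.~H. Connell, and D.~Wright.
The Jacobian conjecture: reduction of degree and formal expansion of the inverse.
\emph{Bull. Amer. Math. Soc.}, 7:287--330, 1982.

\bibitem{BF}
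N.~Besse and U.~Frisch.
A constructive approach to regularity of Lagrangian trajectories for incompressible Euler flow in a bounded domain.
\emph{Comm. Math. Phys.}, 351:689--707, 2017.

\bibitem{BoB}
J.~P. Bourguignon and H.~Brezis.
Remarks on the Euler equation.
\emph{J. Funct. Anal.}, 15:341--363, 1974.

\bibitem{CK}
G.~Camliyurt and I.~Kukavica.
On the Lagrangian and Eulerian analyticity for the Euler equations.
\emph{Phys. D}, 376/377:121--130, 2018.

\bibitem{C}
P.~Constantin.
An Eulerian-Lagrangian approach for incompressible fluids: local theory.
\emph{J. Amer. Math. Soc.}, 14:263--278, 2001.

\bibitem{CKV}
P.~Constantin, I.~Kukavica, and V.~Vicol.
Contrast between Lagrangian and Eulerian analytic regularity properties of Euler equations.
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 33:1569--1588, 2016.

\bibitem{EM}
D.~G. Ebin and J.~Marsden.
Groups of diffeomorphisms and the motion of an incompressible fluid.
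\emph{Ann. of Math.}, 92:102--163, 1970.

\bibitem{FZ}
U.~Frisch and V.~Zheligovsky.
A very smooth ride in a rough sea.
\emph{Comm. Math. Phys.}, 326:499--505, 2014.

\bibitem{IKS}
B.~Ingimarson, I.~Kukavica, and M.~Sammartino.
Persistence of conormal analyticity for the Euler equations in the half-space.
arXiv:2610.14408, 2026.

\bibitem{KLS}
I.~Kukavica, M.~C. Lombardo, and M.~Sammartino.
On the local analyticity for the Euler equations.
arXiv:2502.00427, 2025.

\bibitem{KNVW}
I.~Kukavica, T.~T. Nguyen, V.~Vicol, and F.~Wang.
On the Euler+Prandtl expansion for the Navier-Stokes equations.
\emph{J. Math. Fluid Mech.}, 24: Paper No.~47, 2022.

\bibitem{KV}
I.~Kukavica and V.~Vicol.
The domain of analyticity of solutions to the three-dimensional Euler equations in a half space.
\emph{Discrete Contin. Dyn. Syst.}, 29:285--303, 2011.

\bibitem{KVW}
I.~Kukavica, V.~Vicol, and F.~Wang.
The inviscid limit for the Navier-Stokes equations with data analytic only near the boundary.
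\emph{Arch. Rational Mech. Anal.}, 237:779--827, 2020.

\bibitem{LB}
D.~Le~Bail.
Analyticit\'e locale pour les solutions de l'\'equation d'Euler.
\emph{Arch. Rational Mech. Anal.}, 95:117--136, 1986.

\bibitem{SC}
M.~Sammartino and R.~E. Caflisch.
Zero viscosity limit for analytic solutions of the Navier-Stokes equation on a half-space I. Existence for Euler and Prandtl equations.
\emph{Comm. Math. Phys.}, 192:433--461, 1998.

\bibitem{Z}
W.~Zhao.
Recurrent inversion formulas.
arXiv:math/0305162, 2003.

\end{thebibliography}
\end{document}
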